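# The tight-binding approximation for the Gross–Pitaevskii equation up to the Josephson time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the cubic Schrödinger equation in a deep one-dimensional lattice with fixed physical couplings, Sacchetti justified the tight-binding approximation for times $O(h^{-1/2})$, where $h$ is the semiclassical parameter. We show that it holds for $t=o(h^{-1})$ and fails at order $h^{-1}$. We then justify a nonlinear tight-binding equation, for suitably prepared data, with exponentially small error up to times $e^{(S_0/2+o(1))/h}$, where $S_0$ is the Agmon distance between wells. On this scale tunnelling has an effect of order one, and our time range is optimal up to a constant factor. The main estimate allows stronger couplings and unbounded Stark potentials.

## 1. Introduction

We study
$$ih\,\partial_t\psi=-h^2\partial_x^2\psi+V\psi+FW\psi+\eta|\psi|^2\psi,\qquad x\in\mathbb R. \tag{1}$$
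Here $V\ge0$ is smooth and $a$-periodic, vanishes exactly on $a\mathbb Z$, and has $V''(0)>0$. Put
$$S_0=\int_0^a\sqrt V,\qquad f=F/h,\qquad \nu=\eta h^{-3/2},\qquad\lambda=|f|+|\nu|.$$
The tunnelling rate between adjacent wells is $b=e^{-(S_0+o(1))/h}$. The two models of [S] correspond to the following regimes.

* **Regime I** (fixed physical couplings): $|\nu|\asymp h^{1/2}$ and $f=O(h)$.
* **Regime II** (exponentially small couplings): $\lambda=O(b)$.

**Previous results.** The best general result we know is Sacchetti's [S, Theorem 4]. It compares (1) with the cubic discrete nonlinear Schrödinger equation (DNLS) for bounded $W$, for $F,\eta=O(h^2)$, and for data in the first band. Its error bound grows like $e^{C\max(b,\lambda)t}$. In regime I it gives an error $O(h^{1/2})$ for $t=O(h^{-1/2})$, a range in which tunnelling is negligible. In regime II it gives an exponentially small error for $t=O(1/b)$.

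Pelinovsky and Schneider [PS] treated the analogue of regime II for piecewise constant potentials, in the energy norm. For finitely many wells in a trap, Bambusi and Sacchetti [BS] constructed a manifold that is almost invariant for exponentially long times. Their hypothesis requires $|\eta|\lesssim h^{5/2}$, which excludes regime I. Their long-time conclusions concern almost conserved quantities and orbits, rather than the solution with its phases.

**What is new.** Theorem 1 replaces the growth rate $\max(b,\lambda)$ by a rate that is essentially the Josephson frequency $\sqrt{|\nu|b}$. It allows $|F|\le ch$, $|\eta|\le ch^{3/2}$ and $W(x)=x$. Theorem 2 keeps the data and the DNLS of [S] and finds the leading term of the error in regime I. Theorem 3 gives the exponentially long time range in regime I, its optimality, and the resulting tunnelling dynamics.

Population-dependent well profiles were proposed formally by Smerzi and Trombettoni [ST]. Our proof uses modulation theory [We, GNT] and a Bogoliubov transformation defined by a Riccati equation, as in the pair-excitation method [Wu]. The key point is that this transformation is localized in Agmon weights. Its single-well copies can therefore be added, although the wells rotate at different frequencies.

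## 2. Results

Assume that $W$ is real and continuous, with
$$|W(x)-W(x')|\le1+|x-x'|. \tag{2}$$
After rescaling $F$, this covers both bounded and Lipschitz potentials. The norm $\|\cdot\|$ is that of $L^2$ or $\ell^2$, and $\langle\cdot,\cdot\rangle$ is antilinear in the first argument.

Fix $\sigma\in(3/4,1)$ and set
$$\varepsilon=e^{-\sigma S_0/h},\qquad s=(1+\sigma)/2.$$
Choose $r_0\in(0,a/2)$ with $s\big(S_0-2\int_{-r_0}^{r_0}\sqrt V\big)>\sigma S_0$. Choose $0\le\Theta\in C_c^\infty(-r_0,r_0)$ with $\Theta(0)>0$. Constants $C,c>0$ depend only on $V,\sigma,\Theta$, and on the constants defining a regime when one is assumed. Throughout, $h\le h_0$ and $\lambda\le\lambda_0$, where $h_0,\lambda_0$ are small constants.

**Rescaling.** Let $y=x/\sqrt h$, $y_n=na/\sqrt h$, and
$$\mathcal V(y)=V(x)/h,\qquad\mathcal W(y)=W(x),\qquad U_n(y)=\Theta(x-na)/h.$$
Define
$$H_{\rm per}=-\partial_y^2+\mathcal V-E,\qquad H_n=H_{\rm per}+\sum_{k\ne n}U_k,$$
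with $E$ chosen so that $\inf\operatorname{spec}H_n=0$. Let $e_n>0$ be the normalized ground state of $H_n$, and put
$$b=\langle e_0,U_0e_1\rangle,\qquad\kappa=\|e_0\|_{L^4}^4.$$
The substitution $\psi=h^{-1/4}e^{-iEt}v(t,y)$ preserves $L^2$ norms and turns (1) into
$$i\dot v=Av+\nu|v|^2v,\qquad A=H_{\rm per}+f\mathcal W. \tag{3}$$
Solutions are taken in $C(\mathbb R;L^2)\cap L^4_{\rm loc}(\mathbb R;L^\infty)$.

**The lattice equation.** Let $W_n$ equal $\mathcal W$ on $[y_{n-2},y_{n+2}]$ and $W(na)$ elsewhere, and let $A_n=H_n+fW_n$. For $0\le I\le16$, Lemma 5 constructs a normalized $\varphi_n=\varphi_n(I)>0$ and a real $\mu_n=\mu_n(I)$ such that
$$L_n\varphi_n=0,\qquad L_n=A_n+q_n-\mu_n,\qquad q_n=\nu I\varphi_n^2.$$
For $g\in\ell^2(\mathbb Z)$, evaluate the objects with index $n$ at $I=|g_n|^2$. For $m=n\pm1$, set
$$\Phi_n=g_n\varphi_n,\qquad \Phi(g)=\sum_n\Phi_n,\qquad B_{nm}=\tfrac12\langle\varphi_n,(U_n+U_m-q_n-q_m)\varphi_m\rangle.$$
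Our tight-binding equation is
$$i\dot g_n=\mu_ng_n-\sum_{m=n\pm1}B_{nm}g_m=:(\mathsf H(g)g)_n. \tag{4}$$
The matrix $\mathsf H(g)$ is real symmetric, so (4) conserves $\|g\|$ and is globally solvable for $\|g(0)\|\le2$. Lemma 6 gives a constant $C_0$ with
$$|B_{nm}-b|\le b\,(h^{-C_0\lambda}-1). \tag{5}$$
Put $\Omega=(|\nu|\,b\,h^{-C_0\lambda})^{1/2}$. In both regimes, $\Omega=(1+o(1))\sqrt{|\nu|b}$.

**Theorem 1.** *Let $v$ solve (3) and $g$ solve (4), with $\|v(0)\|,\|g(0)\|\le2$. Put $\delta=\|v(0)-\Phi(g(0))\|$. Then for all $t\ge0$,*
$$\|v(t)-\Phi(g(t))\|\le C(\delta+\varepsilon)(1+|\nu|t)(1+\varepsilon t)^2e^{C\Omega t}.$$

Next let $\Pi$ be the projection onto the first band of $H_{\rm per}$. Let $u_n$ be the symmetric orthonormalization of the functions $\Pi e_n$; this is Carlsson's construction [C], used in [S]. With $\tilde b=-\langle u_0,H_{\rm per}u_1\rangle$, the DNLS of [S] reads
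$$i\dot{\tilde g}_n=-\tilde b(\tilde g_{n+1}+\tilde g_{n-1})+f\langle u_n,\mathcal Wu_n\rangle\tilde g_n+\nu\|u_0\|_{L^4}^4|\tilde g_n|^2\tilde g_n. \tag{6}$$

**Theorem 2.** *Let $|W|\le1/2$. Let $\tilde g$ solve (6) with $\|\tilde g(0)\|=1$, and let $v(0)=\sum\tilde g_n(0)u_n$. Put $\mathrm{Err}(t)=\|v(t)-\sum\tilde g_n(t)u_n\|$. For all $t\ge0$:*

*(a) $\mathrm{Err}(t)\le C(\lambda+\varepsilon)(1+\lambda t)(1+\varepsilon t)^2e^{C\Omega t}$.*

*(b) In regime I, with the number $\Gamma\asymp1$ of Lemma 5,*
$$\mathrm{Err}(t)=\Gamma\nu^2t\,\|\tilde g(0)\|_{\ell^{10}}^5+O(h^{1/2}+h^2t^2).$$

Thus, for fixed $\tilde g(0)$ in regime I, the error tends to zero if $t=o(1/h)$. It stays bounded below at $t=t_0/h$ for small fixed $t_0>0$. In regime II, part (a) gives an error at most $e^{-(3\sigma-2-o(1))S_0/h}$ for $t=O(1/b)$.

**Theorem 3.** *Assume regime I, so that $\Omega=e^{-(S_0/2+o(1))/h}$.*

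*(a) If $\delta=O(\varepsilon)$ in Theorem 1, then for small $h$,*
$$\|v(t)-\Phi(g(t))\|\le e^{-S_0/(4h)}\qquad\text{for }0\le t\le c/(h\Omega).$$

*(b) Let $F=0$ and let $V,\Theta$ be even. There are solutions $v,g$ with $\delta=O(\varepsilon)$ for which this error is at least $1/4$ at some time $t\le C/(h\Omega)$.*

*(c) Let $F=0$, and fix $N\ge2$ and $T_0>0$. Let $\theta_1,\dots,\theta_N$ solve*
$$\ddot\theta_n=\frac{2\nu\kappa b}{N}\sum_{m=n\pm1,\ 1\le m\le N}\sin(\theta_m-\theta_n),\qquad\dot\theta_n(0)=0.$$
*Take $v(0)=\Phi(g(0))$, where $g_n(0)=N^{-1/2}e^{-i\theta_n(0)}$ for $1\le n\le N$ and $g_n(0)=0$ otherwise. Then for $0\le t\le T_0/\Omega$,*
$$\Big\|v(t)-N^{-1/2}e^{-i\mu_0(1/N)t}\sum_{n=1}^Ne^{-i\theta_n(t)}e_n\Big\|\le C_{N,T_0}h^{1/2}|\log h|.$$

Part (a) needs data adapted to the nonlinear profiles. For first-band data we only have $\delta=O(h^{1/2})$, and we claim no exponential time range for them.

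## 3. Single-well estimates

We use the following classical semiclassical facts [Si1, Si2].

* As $h\to0$, $E$ stays bounded and $e_0$ converges in $L^2$ to a Gaussian.
* $H_n\ge c$ on $e_n^\perp$, and $H_{\rm per}\ge c$ on $\operatorname{Ran}(1-\Pi)$.
* The first band is simple and has width $e^{-(S_0+o(1))/h}$.

Define the weights
$$\rho_n(y)=\exp\Big(-s\Big|\int_{y_n}^y\sqrt{\mathcal V}\Big|\Big),$$
and the norms $\|u\|_{Z_n}=\|u/\rho_n\|$ and $\|u\|_{Y_n}=\|u/\rho_n\|_{H^1}$. In particular $|u|\le C\|u\|_{Y_n}\rho_n$.

We have $\rho_n\le Ce^{-c|y-y_n|}$, and each full period contributes a factor $e^{-sS_0/h}$ to $\rho_n$. With the choice of $r_0$, this gives
$$\int\rho_n\le C,\quad\sum_n\rho_n\le C,\quad\rho_n\rho_m\le\varepsilon^{|n-m|},\quad\sum_{n\ne m}\rho_n\rho_m\le C\varepsilon,\quad U_k\rho_n\le C\varepsilon^{|n-k|}\rho_k\ \ (k\ne n). \tag{7}$$
Let $\Delta_n=A-A_n=-\sum_{k\ne n}U_k+f(\mathcal W-W_n)$. By (2) and (7), pointwise,
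$$\sum_n\Delta_n^2\rho_n^2\le C\varepsilon^2,\qquad\sum_n(\Delta_n+U_{n-1}+U_{n+1})^2\rho_n^2\le C\varepsilon^4. \tag{8}$$
We estimate sums over wells by Cauchy–Schwarz, using (7) and (8). For example,
$$\Big\|\sum F_n\Big\|^2+\varepsilon^{-2}\Big\|\sum\Delta_nF_n\Big\|^2\le C\sum\|F_n\|_{Z_n}^2,\qquad\sum\|\rho_nw\|^2\le C\|w\|^2,\qquad\Big\|\sum g_n\rho_n\Big\|\le C\|g\|.$$

We drop the index $n$ when only one well is involved. Put $\hat H=H+|e\rangle\langle e|\ge c$.

**Lemma 4.** *We have $\|e\|_Y\le C$, $\|\hat H^{-1}\|_{Z\to Y}\le C$, and $\|e^{-t\hat H}\|_{Z\to Z}\le Ce^{-ct}$.*

*Proof.* Take $n=0$. Then $(1-s^2)\mathcal V+\sum_{k\ne0}U_k\ge c\min(y^2,h^{-1})$. Let $\chi=R\,1_{[-R,R]}$ with $R$ large and fixed. Integration by parts gives Agmon's inequality
$$\operatorname{Re}\langle\rho^{-2}u,(H+\chi)u\rangle\ge\|u/\rho\|_{H^1}^2$$
for $u\in H^2$, with $\rho$ replaced by any truncation $\max(\rho,1/j)$. Letting $j\to\infty$ in the resulting estimates, we get
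$$\|(H+\chi)^{-1}\|_{Z\to Y}\le1,\qquad\|e^{-t(H+\chi)}\|_{Z\to Z}\le e^{-t}.$$
The first claim follows from $e=(H+\chi)^{-1}\chi e$. Hence $S=\chi-|e\rangle\langle e|$ is uniformly bounded from $L^2$ to $Z$. The other claims follow from
$$\hat H^{-1}=(H+\chi)^{-1}(1+S\hat H^{-1}),\qquad e^{-t\hat H}=e^{-t(H+\chi)}+\int_0^te^{-(t-\tau)(H+\chi)}Se^{-\tau\hat H}d\tau.\qquad\square$$

In particular, $e_0$ converges uniformly to the Gaussian. From now on a prime denotes $\partial_I$.

**Lemma 5.** *The functions $\varphi_n,\mu_n$ exist, are smooth in $I$, and satisfy*
$$\|\varphi_n-e_n\|_{Y_n}+|\mu_n-fW(na)|\le C\lambda,\qquad\|\partial_I^k\varphi_n\|_{Y_n}+|\partial_I^k\mu_n|\le C_k|\nu|^k\quad(k\ge1).$$
*Moreover $L_n\ge0$, $\mu_n'=\nu\kappa+O(|\nu|\lambda)$, and*
$$\mu_n=f\langle e_n,W_ne_n\rangle+\kappa\nu I-\Gamma\nu^2I^2+O(|f|\lambda+\lambda^3), \tag{9}$$
*where $\Gamma=3\langle\pi,\hat H^{-1}\pi\rangle\asymp1$ and $\pi=e^3-\kappa e$.*

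*Proof.* Treat $\zeta=\nu I$ and $f$ as small complex parameters. For small $u\in Y$ with $\int eu=0$, put
$$\varphi=\Big(1-\int u^2\Big)^{1/2}e+u,\qquad S=\big(f(W_n-W(na))+\zeta\varphi^2\big)\varphi,\qquad\tilde\mu=\frac{\int eS}{\int e\varphi}.$$
The equation to be solved is $u=-\hat H^{-1}(S-\tilde\mu\varphi)$, with $\mu=fW(na)+\tilde\mu$. By Lemma 4 this is a contraction on a fixed small ball of $Y$, analytic in $(\zeta,f)$ on a fixed polydisc. Cauchy's estimates give the stated bounds.

For real parameters the solution is real, and $L-H$ is multiplication by a function of size $O(\lambda)$. By the spectral gap, $\varphi$ is the ground state of $L$. Hence $L\ge0$ and $\varphi>0$.

At $f=0$ we have $u=-\zeta\hat H^{-1}\pi+O(\zeta^2)$. Inserting this in $\tilde\mu$ gives (9) and the formula for $\mu'$.

Finally, $\pi$ has a nonzero $L^2$ limit as $h\to0$. For a suitable fixed test function $\chi_1$, therefore, $\Gamma\ge3|\langle\pi,\chi_1\rangle|^2/\langle\chi_1,\hat H\chi_1\rangle\ge c$. $\square$

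Together with (7), this shows that the first derivatives of $B_{nm}$ in $|g_n|^2$ and $|g_m|^2$ are $O(|\nu|\varepsilon)$.

Write $\mathcal Tg=\sum g_ne_n$ and $\mathcal Ug=\sum g_nu_n$.

**Lemma 6.** *Estimate (5) holds. Moreover,*
$$\mathcal T^*\mathcal T=1+O(\varepsilon),\qquad\mathcal U=\mathcal T+O(\varepsilon),\qquad\tilde b=b+O(\varepsilon^2),\qquad h\log b\to-S_0.$$

*Proof.* Put $k(y)=c\min(|y|,h^{-1/2})$ and fix a large $R$. For $|y|\ge R$, both $u=e_0$ and $u=\varphi_0$ satisfy $\partial_y^2u\ge k^2u$. By the maximum principle,
$$u(\tilde y)\le u(y)e^{-k(y)(\tilde y-y)}\qquad(\tilde y\ge y\ge R), \tag{10}$$
and symmetrically on the left. For $y\ge R$ it follows that
$$|e_0\partial_y\varphi_0-\varphi_0\partial_ye_0|\le C\lambda\int_y^\infty e_0\varphi_0\le C\lambda e_0\varphi_0/k(y).$$
Thus $|\partial_y\log(\varphi_0/e_0)|\le C\lambda/k(y)$ for $|y|\ge R$. On $[-R,R]$ we have $\varphi_0/e_0=1+O(\lambda)$. Integrating, and arguing likewise at every well, we get
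$$|\log(\varphi_n/e_n)|\le C\lambda|\log h|\quad\text{on }[y_{n-2},y_{n+2}]. \tag{11}$$

The Wronskian $e_0\partial_ye_1-e_1\partial_ye_0$ vanishes at infinity and has derivative $(U_0-U_1)e_0e_1$. So it is at most $b$, and $\langle e_0,U_1e_1\rangle=b$. By (10) it is at least $c\,e_0e_1$ on $[R,y_1-R]$. Hence $e_0e_1\le Cb$ there. This bound extends to $[-R,y_1+R]$, by monotonicity of the tails and because $e_0(\pm R)\ge c$.

By (11) and (10), it follows that $\varphi_0\varphi_1\le Cbh^{-C\lambda}$ on $\mathbb R$. The terms of $B_{01}$ containing $q_0,q_1$ are therefore $O(\lambda bh^{-C\lambda})$. By (11), each of $\langle\varphi_0,U_0\varphi_1\rangle$ and $\langle\varphi_0,U_1\varphi_1\rangle$ lies between $bh^{C\lambda}$ and $bh^{-C\lambda}$. The same holds for every adjacent pair, which proves (5).

By (7) and (8), $\mathcal T^*\mathcal T=1+O(\varepsilon)$ and $H_{\rm per}\mathcal T=O(\varepsilon)$. The gap gives $(1-\Pi)\mathcal T=O(\varepsilon)$. Hence
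$$\mathcal U=\Pi\mathcal T(\mathcal T^*\Pi\mathcal T)^{-1/2}=\mathcal T+O(\varepsilon),\qquad\mathcal U^*H_{\rm per}\mathcal U=\mathcal T^*H_{\rm per}\mathcal T+O(\varepsilon^2).$$
By (8),
$$H_{\rm per}\mathcal Tg=-\sum_nU_n(g_{n-1}e_{n-1}+g_{n+1}e_{n+1})+O(\varepsilon^2\|g\|).$$
So, by (7), $\mathcal U^*H_{\rm per}\mathcal U$ is the operator $g\mapsto-b(g_{n-1}+g_{n+1})$ up to $O(\varepsilon^2)$. This gives $\tilde b=b+O(\varepsilon^2)$.

The isometry $\mathcal U$ commutes with lattice translations, so it maps onto the simple first band. That band therefore has width $4b+O(\varepsilon^2)$, and $h\log b\to-S_0$. $\square$

## 4. An approximately invariant manifold

Derivatives $D$ with respect to complex variables are real-linear.

**Proposition 7.** *For $\|z\|_{\ell^2}<4$ and $m=n\pm1$ there are*
$$\Xi_{nm}=z_mp_1+z_n^2\bar z_mp_2,\qquad X_{nm}=jz_m+2\gamma\operatorname{Re}(\bar z_nz_m)z_n$$
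*with the following properties. The real functions $p_1,p_2\in Y_n$ and the real numbers $j,\gamma$ depend on $n,m$ and smoothly on $(|z_n|^2,|z_m|^2)$. They are $O(\varepsilon)$ together with their derivatives, and*
$$j=-B_{nm}+O(\varepsilon^2),\qquad\gamma=O(|\nu|\varepsilon). \tag{12}$$
*If $\Psi(z)=\Phi(z)+\sum_{n,m}\Xi_{nm}$ and $\mathcal X(z)_n=-i(\mu_nz_n+\sum_mX_{nm})$, then*
$$\mathcal R:=A\Psi+\nu|\Psi|^2\Psi-iD\Psi[\mathcal X]\qquad\text{satisfies}\qquad\|\mathcal R\|\le C\varepsilon^2.$$

*Proof.* Drop the index $n$ from $\varphi,q,L$. Put $I=|z_n|^2$ and $\omega=\mu_m-\mu_n$. By (2), $\omega=O(\lambda)$. Consider the linear system
$$\begin{aligned}(L+q-\omega)p_1+Iqp_2-(j+\gamma I)\varphi-jI\varphi'&=(U_n-2q)\varphi_m,\\(L+q+\omega)p_2+\nu\varphi^2p_1-\gamma\varphi+j\varphi'&=-\nu\varphi^2\varphi_m,\end{aligned} \tag{13}$$
with the side conditions $\langle\varphi,p_1\rangle=-\frac12\langle\varphi,\varphi_m\rangle$ and $\langle\varphi,p_2\rangle=0$.

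The model problem $Hp-\alpha e=S$, $\langle e,p\rangle=\beta$ has the solution
$$\alpha=-\langle e,S\rangle,\qquad p=\beta e+\hat H^{-1}(S+\alpha e).$$
This solution map is bounded from $Z\times\mathbb R$ to $Y\times\mathbb R$. In the unknowns $(p_1,j+\gamma I)$ and $(p_2,\gamma)$, our system is an $O(\lambda)$ perturbation of two copies of the model problem. By (7), its data and their derivatives are $O(\varepsilon)$. A Neumann series gives existence and the bounds.

Pairing the second equation with $\varphi$ gives $\gamma=\langle\varphi,qp_2+\nu\varphi^2(p_1+\varphi_m)\rangle=O(|\nu|\varepsilon)$. Now subtract $I$ times the second equation from the first and pair with $\varphi$. With $J_{nm}=\langle\varphi_n,(U_n-q_n)\varphi_m\rangle$, the result is
$$j=-J_{nm}+\tfrac12\omega\langle\varphi_n,\varphi_m\rangle.$$
The function $W_n-W_m$ is bounded, and $\rho_n\rho_m\le\varepsilon^2$ on its support. Therefore
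$$0=\langle\varphi_n,(L_n-L_m)\varphi_m\rangle=J_{mn}-J_{nm}+\omega\langle\varphi_n,\varphi_m\rangle+O(\varepsilon^2).$$
Since $B_{nm}=\frac12(J_{nm}+J_{mn})$, this proves (12).

To estimate $\mathcal R$, put $\Psi_n=\Phi_n+\sum_m\Xi_{nm}$ and $\hat z_n=|z_{n-1}|+|z_n|+|z_{n+1}|$. Then $|\Psi_n|\le C\hat z_n\rho_n$ and $|\Xi_{nm}|\le C\varepsilon\hat z_n\rho_n$. Expand $|\Psi|^2\Psi$ as a triple sum over wells.

A term whose extreme indices differ by $d\ge2$, and whose median index is $n$, is at most $C\varepsilon^d\hat z_n\rho_n$. There are $O(d)$ such terms for given $n,d$. Among the other terms, those with one well and at least two factors $\Xi$, or two wells and at least one factor $\Xi$, are at most $C\varepsilon^2\hat z_n\rho_n$. Here $n$ is the repeated index.

Using (8) for the linear part, we find that, up to $O(\varepsilon^2)$ in $L^2$, the expression $A\Psi+\nu|\Psi|^2\Psi$ equals
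$$\sum_n\mu_n\Phi_n+\sum_{n,\ m=n\pm1}\Big[A_n\Xi_{nm}-U_n\Phi_m+2q_n(\Xi_{nm}+\Phi_m)+\nu\Phi_n^2\,\overline{(\Xi_{nm}+\Phi_m)}\Big].$$
The rotation $\dot z_n=-i\mu_nz_n$ fixes every $|z_n|$. Hence, up to $O(\varepsilon^2)$, the expression $iD\Psi[\mathcal X]$ equals
$$\sum_n\mu_n\Phi_n+\sum_{n,\ m=n\pm1}\Big[\mu_mz_mp_1+(2\mu_n-\mu_m)z_n^2\bar z_mp_2+X_{nm}\varphi_n+j(Iz_m-z_n^2\bar z_m)\varphi_n'\Big].$$
The coefficients of $z_m$ and of $z_n^2\bar z_m$ in the two brackets agree by (13). $\square$

We also record that
$$\|\Psi\|_\infty\le C,\qquad\Psi-\Phi=O(\varepsilon),\qquad D\Psi=\mathcal T+O(\lambda+\varepsilon).$$
The defining equations bound $\|\partial_y^2\Psi_n\|_{Z_n}$ by $C_h\hat z_n$, and show that $\Psi$ is continuous with values in $H^2$.

## 5. A localized conservation law

Fix a well $n$, and let $z\in\mathbb C$ and $I=|z|^2$. Define
$$\mathcal L_nw=(A_n+2q)w+\nu z^2\varphi^2\bar w,\qquad\ell_n(z)w=\langle\varphi,w\rangle+2iz\operatorname{Im}\big(\bar z\langle\varphi',w\rangle\big).$$
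The condition $\ell_n(z)w=0$ says that $w$ is symplectically orthogonal to the family of nonlinear ground states. For functions of $(z,w)$, let $\partial_n$ denote differentiation along the linearized single-well flow
$$\dot z=-i\mu_nz,\qquad\dot w=-i\mathcal L_nw.$$

**Proposition 8.** *There is a real quadratic form $Q_n(z,\cdot)$ on $L^2$, of class $C^1$ in $z$, such that*
$$|Q_n|+|D_zQ_n|\le C|\nu|\,\|\rho_nw\|^2,\qquad|D_wQ_n[u]|\le C|\nu|\,\|\rho_nw\|\,\|\rho_nu\|. \tag{14}$$
*If $w\in H^2$ and $\ell_n(z)w=0$, then*
$$\partial_n(\ell_n(z)w)=0,\qquad\partial_nQ_n=-2\nu\operatorname{Im}\int z^2\varphi^2\bar w^2. \tag{15}$$

*Proof. Step 1: a Riccati equation.* Let $\mathcal K$ be the Banach algebra of operators $K=\rho\tilde K\rho$ on real $L^2$, with $\tilde K$ bounded and $\|K\|_{\mathcal K}=\|\tilde K\|$. Put
$$P=1-|\varphi\rangle\langle\varphi|,\qquad\hat q=PqP,\qquad\hat L=L+|\varphi\rangle\langle\varphi|,\qquad S=\hat L-\hat H.$$
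By Lemma 5, $\|\hat q\|_{\mathcal K}\le C|\nu|I$ and $\|S\|_{Z\to Z}\le C\lambda$. Their $I$-derivatives are $O(|\nu|)$ in the same norms. By Lemma 4 and its adjoint, the equation
$$K=\int_0^\infty e^{-t\hat H}\big[(1-K)\hat q(1-K)-SK-KS\big]e^{-t\hat H}dt$$
is a contraction on a small ball of symmetric elements of $\mathcal K$. Its solution is smooth in $I$, with
$$\|K\|_{\mathcal K}\le C|\nu|I,\qquad\|K'\|_{\mathcal K}\le C|\nu|.$$

Differentiating the integrand in $t$ against $H^2$ vectors shows that $K$ preserves $H^2$ and that $\hat HK+K\hat H$ equals the bracket. In particular $\|\hat HKu\|\le C\lambda\|\hat Hu\|$, so $(1\pm K)^{-1}$ also preserve $H^2$. Moreover,
$$\hat LK+K\hat L=(1-K)\hat q(1-K).$$
Applied to $\varphi$, this gives $(\hat L+1)K\varphi=-(1-K)\hat qK\varphi$. Since $\hat L\ge0$ and $\hat q$ is small, $K\varphi=0$.

We may thus replace $\hat L$ by $L$. The equation becomes $(1+K)L(1+K)=(1-K)(L+2\hat q)(1-K)$. With $G=(1+K)(1-K)^{-1}$, this reads
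$$GL=(L+2\hat q)G^{-1}\quad\text{on }H^2. \tag{16}$$

*Step 2: the form.* Write $z=\sqrt Ie^{i\theta}$ and $e^{-i\theta}w=w_1+iw_2$ with $w_1,w_2$ real. Set
$$Q_n=\langle w_1,(G-1)w_1\rangle+\langle w_2,(G^{-1}-1)w_2\rangle-4I^2\langle\varphi',w_2\rangle^2.$$
The operators in this formula are $O(|\nu|I)$ in $\mathcal K$, with $I$-derivatives $O(|\nu|)$. This gives (14). It also gives $C^1$ regularity at $z=0$, because the $z$-derivative is $O(|z|)$.

*Step 3: conservation.* By gauge covariance we may take $z=\sqrt I$ and use the frame rotating with $z$. There the flow and the constraint are
$$\dot w_1=Lw_2,\qquad\dot w_2=-(L+2q)w_1,\qquad\ell_nw=\langle\varphi,w_1\rangle+i\langle\varphi+2I\varphi',w_2\rangle.$$
Differentiating $L\varphi=0$ in $I$ yields $(L+2q)(\varphi+2I\varphi')=2I\mu'\varphi$. So the derivative of $\ell_nw$ is $-2iI\mu'\langle\varphi,w_1\rangle$, which vanishes when $\ell_nw=0$.

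Next,
$$\|w\|^2+Q_n=\langle Pw_1,GPw_1\rangle+\langle Pw_2,G^{-1}Pw_2\rangle+\langle\varphi,w_1\rangle^2+\langle\varphi+2I\varphi',w_2\rangle\langle\varphi-2I\varphi',w_2\rangle.$$
When $\ell_nw=0$, the last two terms have derivative zero, and $w_1=Pw_1$. By (16), the first two terms then have derivative
$$2\big\langle w_1,\big(GL-(L+2\hat q)G^{-1}\big)Pw_2\big\rangle=0.$$
Hence $\partial_nQ_n=-\partial_n\|w\|^2$, which is the second identity in (15). $\square$

## 6. Stability of the manifold

We use Fujiwara's theorem [Fu], in the form stated in [JKV, §2.3]. For a smooth real potential with bounded derivatives of all orders $\ge2$, the one-dimensional Schrödinger group maps $L^2$ to $L^4([0,1];L^\infty)$. The constant depends only on those derivative bounds and on a bound for the potential on $[-1,1]$.

The potential $\mathcal V$ satisfies these hypotheses uniformly in $h$. By mollification, (2) lets us write $W-W(0)$ as a uniformly bounded function plus a function that satisfies them uniformly. Duhamel's formula handles the bounded part. Thus, for intervals $J$ of length at most one,
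$$\|u\|_{L^4(J;L^\infty)}\le C\Big(\sup_J\|u\|+\int_J\|i\dot u-Au\|\Big). \tag{17}$$
The usual contraction argument [Ts] now gives global solutions of (3) with conserved mass. If $\|v(0)\|\le2$, they satisfy $\|v\|_{L^4(J;L^\infty)}\le C$.

In the rest of this section $W$ is bounded and $v(0)\in H^2$, so that $v\in C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$. No constant will depend on $\|W\|_\infty$ or $\|v(0)\|_{H^2}$.

Define $\mathcal G(z,v)=\big(\ell_n(z_n)(v-\Psi(z))\big)_{n}$. We have
$$(\ell_n)_n=\mathcal T^*+O(\lambda),\qquad|D_z\ell_n[\xi_n]w|\le C|\nu|\,|\xi_n|\,\|\rho_nw\|.$$
Hence $D_z\mathcal G=-1+O(\lambda+\varepsilon)$. For $\|v\|<2.2$, the map $z\mapsto z+\mathcal G(z,v)$ is therefore a contraction of the ball $\|z\|\le3$ into its interior. Its fixed point $z(v)$ is $C^1$ in $v$, and
$$\|z(v)-g\|\le2\|\mathcal G(g,v)\|\qquad(\|g\|\le3). \tag{18}$$
Along the solution, write
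$$v=\Psi(z)+w,\qquad\ell_n(z_n)w=0\ \text{ for all }n,\qquad\dot z=\mathcal X(z)+\xi.$$
We always have $\|w\|\le C$. In the setting of Theorem 1, (18) gives $\|z(0)-g(0)\|+\|w(0)\|\le C(\delta+\varepsilon)$.

**Proposition 9.** *Put $\delta_T=(\delta+\varepsilon)(1+\varepsilon T)$ and $\mathcal E_T=\delta_T(1+|\nu|T)(1+\varepsilon T)$. There is $c_0\in(0,1)$ such that $\mathcal E_T\le c_0$ implies*
$$\sup_{[0,T]}\|w\|\le C\delta_T,\qquad\int_0^T\|\xi\|\le C\big(\varepsilon T\delta_T+|\nu|(1+T)\delta_T^2\big).$$

*Proof.* The remainder solves
$$i\dot w=\mathcal Lw+\mathcal N+\mathcal R-iD\Psi[\xi], \tag{19}$$
where
$$\mathcal Lw=Aw+\nu(2|\Psi|^2w+\Psi^2\bar w),\qquad\mathcal N=\nu(2\Psi|w|^2+\bar\Psi w^2+|w|^2w).$$
By (7) and (8),
$$\sum_n\|\rho_n(\mathcal L-\mathcal L_n)w\|^2\le C\varepsilon^2\|w\|^2,\qquad\Big\|\Psi^2-\sum_n\Phi_n^2\Big\|_\infty\le C\varepsilon. \tag{20}$$

*The modulation error.* Differentiate $\ell_n(z_n)w=0$. The single-well part vanishes by (15), which leaves
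$$\ell_nD\Psi[\xi]=D_z\ell_n\Big[\xi_n-i\sum_mX_{nm}\Big]w+\ell_n\big(-i[(\mathcal L-\mathcal L_n)w+\mathcal N+\mathcal R]\big).$$
In $\ell^2$, the left side is $\xi+O((\lambda+\varepsilon)\|\xi\|)$. Absorbing the small multiples of $\|\xi\|$, we obtain
$$\|\xi\|\le C(\varepsilon\|w\|+\|\mathcal N\|+\varepsilon^2). \tag{21}$$

*The almost conserved quantity.* Let $Q=\|w\|^2+\sum_nQ_n(z_n,w)$. By (14), $Q\asymp\|w\|^2$. From (19),
$$\frac d{dt}\|w\|^2=2\nu\operatorname{Im}\int\Psi^2\bar w^2+2\operatorname{Im}\langle w,\mathcal N+\mathcal R\rangle-2\operatorname{Re}\langle w,D\Psi[\xi]\rangle.$$
The constraint gives $|\langle\varphi_n,w\rangle|\le C|\nu|\,\|\rho_nw\|$. So the last term is $O((|\nu|+\varepsilon)\|w\|\|\xi\|)$.

By (14), (15) and (20),
$$\frac d{dt}\sum_nQ_n=-2\nu\operatorname{Im}\int\sum_n\Phi_n^2\bar w^2+O\Big(|\nu|\,\|w\|\big(\varepsilon\|w\|+\|\mathcal N\|+\varepsilon^2+\|\xi\|\big)\Big).$$
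By (20), the two leading terms cancel up to $O(|\nu|\varepsilon\|w\|^2)$. With (21), this gives
$$|\dot Q|\le C\|w\|\big(\varepsilon(|\nu|+\varepsilon)\|w\|+\|\mathcal N\|+\varepsilon^2\big). \tag{22}$$

*The nonlinear term.* Let $\Upsilon(t)=\varepsilon+\sup_{[0,t]}\|w\|$. We have
$$\|\mathcal N\|\le C|\nu|(\|w\|_\infty+\|w\|_\infty^2)\|w\|,\qquad\|w\|_\infty\le C+\|v\|_\infty.$$
So (19) and (21) give $\|i\dot w-Aw\|\le C(1+\|v\|_\infty^2)\Upsilon$. By (17), $\|w\|_{L^4(J;L^\infty)}\le C\Upsilon(t)$ for $J\subset[0,t]$ with $|J|\le1$. Summing over such intervals,
$$\int_0^t\|\mathcal N\|\le C|\nu|(1+t)\Upsilon(t)^2. \tag{23}$$

Integrating (22), we get for $t\le T$
$$\Upsilon(t)\le C\big[\delta_T+\varepsilon(|\nu|+\varepsilon)T\,\Upsilon(t)+|\nu|(1+T)\Upsilon(t)^2\big].$$
Both $\varepsilon(|\nu|+\varepsilon)T$ and $|\nu|(1+T)\delta_T$ are at most $\mathcal E_T$. For small $c_0$, a continuity argument gives $\Upsilon(T)\le C\delta_T$. The bound on $\xi$ follows from (21) and (23). $\square$

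## 7. Lattice stability and proof of Theorem 1

The nonlinearity acts only through the populations $|g_n|^2$, and these change only by tunnelling. This is the origin of the rate $\Omega$.

**Lemma 10.** *Let $g$ solve (4), and let $i\dot z=\mathsf H(z)z+r$, with $\|g\|,\|z\|\le3$. If $|\nu|\varepsilon T\le1$, then on $[0,T]$,*
$$\|z-g\|\le Ce^{C\Omega T}\Big[(1+|\nu|T)\|z(0)-g(0)\|+\int_0^T\Big(\|r\|+|\nu|T\sup_n|\operatorname{Im}\bar z_nr_n|\Big)\Big].$$

*Proof.* Put $d=\|z-g\|$ and $M=\sup_n\big||z_n|^2-|g_n|^2\big|$. Since $\mathsf H(z)$ is self-adjoint and $\|\mathsf H(z)-\mathsf H(g)\|\le C|\nu|M$,
$$d(t)\le d(0)+\int_0^t(C|\nu|M+\|r\|).$$
Also $\frac d{dt}|z_n|^2=-2\sum_mB_{nm}\operatorname{Im}\bar z_nz_m+2\operatorname{Im}\bar z_nr_n$. Subtract the same identity for $g$ and use (5):
$$M(t)\le M(0)+C\int_0^t\Big(bh^{-C_0\lambda}d+|\nu|\varepsilon M+\sup_n|\operatorname{Im}\bar z_nr_n|\Big). \tag{24}$$
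Gronwall's inequality removes the term $|\nu|\varepsilon M$, and $M(0)\le6d(0)$. Let $\Sigma$ be the bracket in the statement. Substituting in the first inequality gives
$$d(t)\le C\Sigma+C\Omega^2\int_0^t(t-\tau)d(\tau)\,d\tau.$$
Iteration yields $d(t)\le C\Sigma\cosh(C\Omega t)$. $\square$

*Proof of Theorem 1.* If $\mathcal E_T>c_0$, the estimate at time $T$ is trivial, since its left side is bounded. So assume $\mathcal E_T\le c_0$, which implies $|\nu|\varepsilon T\le1$.

First let $W$ be bounded and $v(0)\in H^2$. By (12), the modulation parameter $z$ satisfies the equation of Lemma 10 with
$$\|r\|\le C(|\nu|\varepsilon+\varepsilon^2+\|\xi\|),\qquad|\operatorname{Im}\bar z_nr_n|\le C(\varepsilon^2+\|\xi\|). \tag{25}$$
The second bound holds because the term containing $\gamma$ is a real multiple of $z_n$. Proposition 9 gives $\int_0^T\|\xi\|\le C\delta_T(1+\varepsilon T)$. Hence $\|z-g\|\le C\mathcal E_Te^{C\Omega T}$ by Lemma 10. The claim follows from
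$$\|v-\Phi(g)\|\le\|w\|+C\varepsilon+C\|z-g\|.$$

In general, truncate $W$ at the levels $\pm k$, which preserves (2). Approximate $v(0)$ by $H^2$ data of norm at most $2$. Denote the resulting objects by a superscript $k$.

The potential grows at most linearly, so $C_c^\infty$ is a common core for $A$ and all $A^k$. Thus $e^{-itA^k}\to e^{-itA}$ strongly, locally uniformly in $t$. For fixed $h$, Duhamel's formula gives
$$\|v^k(t)-v(t)\|\le o(1)+C\int_0^t(\|v^k\|_\infty^2+\|v\|_\infty^2)\|v^k-v\|.$$
By the uniform $L^4L^\infty$ bounds and Gronwall's inequality, $v^k\to v$.

On the lattice, the diagonal groups $e^{-itfW^k(na)}$ converge strongly. The remaining parts of the vector fields, and the maps $\Phi^k$, are uniformly Lipschitz. They converge pointwise because the coefficients at each site are eventually independent of $k$. Hence $g^k\to g$ and $\Phi^k(g^k)\to\Phi(g)$. Since $C$ and $\Omega$ do not depend on $k$, the estimate passes to the limit. $\square$

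## 8. Proof of Theorem 2

Let $g$ solve (4) with $g(0)=g^0:=\tilde g(0)$. By Lemmas 5 and 6, $\|\Phi(g)-\mathcal Ug\|\le C(\lambda+\varepsilon)$. In particular $\delta\le C(\lambda+\varepsilon)$.

**(a)** We may assume $|\nu|\varepsilon t\le1$, since otherwise the bound is trivial. The function $u_0$ has bounded energy, so it is uniformly bounded in $H^1$. Lemma 6 therefore gives
$$\|u_0\|_{L^4}^4=\kappa+O(\varepsilon),\qquad\langle u_n,\mathcal Wu_n\rangle=\langle e_n,W_ne_n\rangle+O(\varepsilon),\qquad|B_{nm}-\tilde b|\le C\varepsilon(\lambda+\varepsilon).$$
By (9), $\tilde g$ solves (4) with a residual $r$ satisfying
$$\|r\|\le C(\lambda+\varepsilon)^2,\qquad|\operatorname{Im}\bar{\tilde g}_nr_n|\le C\varepsilon(\lambda+\varepsilon).$$
Apply Lemma 10 to $\tilde g-g$, and Theorem 1 to $v-\Phi(g)$.

**(b)** For $t\ge c/h$, the remainder $O(h^2t^2)$ absorbs both other terms. So let $t\le c/h$, with $c$ small enough that Proposition 9 applies. Note that $v(0)\in\operatorname{Ran}\Pi\subset H^2$.

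Initially,
$$v(0)-\Psi(g^0)=\sum_kg_k^0(e_k-\varphi_k)+O(\varepsilon).$$
Apply $\ell_n(g_n^0)$. The terms with $k\ne n$ contribute $O(\varepsilon)$ in $\ell^2$. The term $k=n$ gives
$$g_n^0\langle\varphi_n,e_n-\varphi_n\rangle=-\tfrac12g_n^0\|e_n-\varphi_n\|^2.$$
So (18) yields $\|z(0)-g^0\|\le Ch$.

Proposition 9 gives $\|w\|\le Ch^{1/2}$ and $\int_0^t\|\xi\|\le Ch^{3/2}(1+t)$. By (25) and Lemma 10, $\|z-g\|\le Ch(1+h^{1/2}t)^2$. Since $\mathcal U$ is an isometry,
$$\mathrm{Err}(t)=\|g(t)-\tilde g(t)\|+O(h^{1/2}+h^2t^2).$$

In both (4) and (6), the populations change by $O(\varepsilon t)$. Up to exponentially small errors in $\ell^2$, each component therefore rotates at its initial on-site frequency. By (9), the two frequencies at site $n$ differ by $\Gamma\nu^2|g_n^0|^4+O(h^{3/2})$. Hence
$$\|g(t)-\tilde g(t)\|=\Gamma\nu^2t\,\|g^0\|_{\ell^{10}}^5+O(h^{1/2}+h^2t^2).\qquad\square$$

## 9. Proof of Theorem 3

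**(a)** In the stated range $\varepsilon t\le1$. Theorem 1 bounds the error by
$$\exp\big[\big(Cc-(\sigma-\tfrac12)S_0+o(1)\big)/h\big].$$
Since $\sigma>3/4$, it suffices to take $c$ small.

In (b) and (c), $\mu_n=\mu$ does not depend on $n$, and $B_{nm}=b\,(1+O(h^{1/2}|\log h|))$.

**(b)** Let $\varsigma=-\operatorname{sign}\nu$. By evenness, if $g$ solves (4), so does $g_n^*=\varsigma g_{3-n}$. Take
$$g_1(0)=2^{-1/2},\qquad g_2(0)=\varsigma2^{-1/2}e^{-i\varepsilon},\qquad g_n(0)=0\ \text{ otherwise},$$
and let $v(0)=\Phi(g(0))$. Both pairs $(v,g)$ and $(v,g^*)$ have $\delta=O(\varepsilon)$. We show that $g$ and $g^*$ separate.

Let $T=T_1/(h\Omega)$, with $T_1$ large and fixed. Then $bT$ and $\varepsilon T$ are exponentially small, and $|\nu|bT^2=O(h^{-2})$. Below, $\iota$ denotes exponentially small positive quantities.

On $[0,T]$, the populations $I_1=|g_1|^2$ and $I_2=|g_2|^2$ equal $\frac12+O(bT)$. The norm of $g$ outside $\{1,2\}$ is $O(bT)$. Define a continuous phase $\theta$ by
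$$g_2/g_1=\varsigma\sqrt{I_2/I_1}\,e^{-i\theta},\qquad\theta(0)=\varepsilon.$$
Suppose that $|\theta|<1$ throughout $[0,T]$.

Define $d$ and $M$ for the pair $g,g^*$ as in Lemma 10. Let $d_{\rm out}$ be the norm of $g-g^*$ outside $\{1,2\}$. A superscript $\sharp$ denotes the running maximum of the absolute value. Since $M(0)=0$, (24) gives $M\le CbTd^\sharp$. The difference equation outside $\{1,2\}$ gives
$$d_{\rm out}(t)\le C\int_0^t\big(bd+|\nu|(\varepsilon+bT)M\big)\le\iota\,d^\sharp(t).$$
As $d\le C(|\theta|+M+d_{\rm out})$, we conclude that $d^\sharp\le C\theta^\sharp$.

Put $p=\operatorname{sign}(\nu)(I_2-I_1)$. The equations at sites $1$ and $2$ give
$$\dot\theta=\mu(I_2)-\mu(I_1)+O(\varepsilon d),\qquad\dot p=4B_{12}\sqrt{I_1I_2}\,\sin\theta+O(bd_{\rm out}+b^2Td+\varepsilon bTM).$$
Thus
$$\dot\theta=\alpha_1p+O(\varepsilon\theta^\sharp),\qquad\dot p=\alpha_2\theta+O(\iota b\theta^\sharp),\qquad p(0)=0,$$
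with positive functions $\alpha_1\asymp|\nu|$ and $\alpha_2\asymp b$. Set
$$\tilde\theta(t)=\varepsilon+\int_0^t\alpha_1(\tau)\int_0^\tau\alpha_2\theta\;d\tau'\,d\tau.$$
Then $|\theta-\tilde\theta|\le\theta^\sharp/10$ for small $h$.

As long as $\theta>0$, the function $\tilde\theta$ increases. Hence $\theta^\sharp\le\frac{10}9\tilde\theta$ and $\theta\ge\tilde\theta/2\ge\varepsilon/2$. So $\theta$ stays positive on $[0,T]$. Iterating the integral inequality gives $\tilde\theta(T)\ge\varepsilon\cosh(cT_1/h)$, with $c$ independent of $T_1$. For large $T_1$ this contradicts $|\theta|<1$.

Therefore $|\theta|=1$ at some time $t\le T$. At that time $|g_1-g_1^*|\ge0.6$, so $\|\Phi(g)-\Phi(g^*)\|\ge1/2$. One of the two pairs has error at least $1/4$.

**(c)** Let $T=T_0/\Omega$. For $1\le n\le N$, put
$$I_n=\frac1N+\frac{\dot\theta_n}{\nu\kappa},\qquad z_n=\sqrt{I_n}\,e^{-i\theta_n-i\mu(1/N)t},$$
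and let $z_n=0$ otherwise. Then
$$\dot I_n=\frac{2b}N\sum_m\sin(\theta_m-\theta_n),\qquad I_n=\frac1N+O(bT).$$
Since $\mu'=\nu\kappa+O(\nu^2)$, the residual of $z$ in (4) satisfies $\|r\|\le C(b+\nu^2bT)$. For $1\le n\le N$,
$$\operatorname{Im}\bar z_nr_n=\tfrac12\dot I_n-\sum_mB_{nm}\sqrt{I_nI_m}\,\sin(\theta_m-\theta_n)=O(bh^{1/2}|\log h|),$$
where the sums run over neighbours in $\{1,\dots,N\}$. For all other $n$, $\operatorname{Im}\bar z_nr_n=0$.

Since $|\nu|bT^2\le T_0^2$, Lemma 10 gives $\|z-g\|\le C_{N,T_0}h^{1/2}|\log h|$. Part (a) and Lemma 5 complete the proof. $\square$
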